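\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\define}[1]{\textbf{#1}}

\title{Computing Schrijver's Kernels in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $G$ embedded on a closed oriented surface, let $\mu_G(c)$ be the least number of times that a curve freely homotopic to $c$ can meet $G$. A \emph{minor kernel} of $G$ is a minor that has the same function $\mu_G$ and is minimal with this property. Delecroix, Fontaine and Lazarus [\textit{On the computation of Schrijver's kernels}, 2026] compute one in $O(n^3\log n)$ time when $G$ has $n$ edges and the genus $g$ is at least $2$. We give a deterministic algorithm running in $O(gn\log n)$ time for every $g\ge1$. This is near-linear on each fixed surface, saves at least a factor of order $n$ in every genus, and covers the torus. Instead of searching for bigons, the algorithm sorts whole bundles of parallel curves, in rounds that halve the width of the bundles.

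As consequences, for $g\ge2$, one can decide in $O(gn\log n)$ time whether a minor $H$ of $G$ satisfies $\mu_H=\mu_G$, and evaluate $\mu_G$ on a closed walk of length $\ell$ in $O(g(n+\ell)\log(n+\ell))$ time without preprocessing.
\end{abstract}

\section{Introduction}
\subsection{Minor Kernels and their Computation}

Consider a graph $G$ embedded on a closed oriented surface $S$. Its \define{$\mu$-spectrum} assigns to a closed curve $c$ the least number $\mu_G(c)$ of intersections with $G$ among the curves freely homotopic to $c$. Deleting or contracting an edge can only decrease this function. Following Schrijver~\cite{Sch92}, $G$ is a \define{kernel} if each such operation decreases at least one value. A \define{minor kernel} of $G$ is a minor that is a kernel and still has spectrum $\mu_G$.

Schrijver~\cite{Sch91,Sch92} characterized kernels through their medial graphs, and proved that the spectrum determines a kernel up to duality and $\Delta Y$-exchanges. This circle of ideas has lately been applied to irreducible triangulations~\cite{DFM26} and to area inequalities for Finsler surfaces~\cite{CS26}. The algorithmic question was taken up by Delecroix, Fontaine and Lazarus~\cite{DFL26}, who find a minor kernel of an $n$-edge graph in $O(n^3\log n)$ time in genus at least $2$. They remove edges one at a time, spending up to $O(n^2\log n)$ time on each to locate a minimal bigon in the universal covering. Their method does not apply to the torus. There, they observe that~\cite{DELY} yields in $O(n^2\log\log n)$ time a kernel with the right spectrum, which need not be a minor of $G$. We know of no faster algorithm in either case. In the same model as theirs, a RAM with words of logarithmic size, we prove the following.

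\begin{theorem}\label{thm:main}
There is a deterministic algorithm that takes a cellular embedding of an $n$-edge graph $G$ in a closed oriented surface of genus $g\ge1$, and returns a minor kernel of $G$, with the edges to contract and to delete, in $O(gn\log n)$ time.
\end{theorem}

On a fixed surface this is optimal up to the logarithm. Since $2g\le n$, the bound is $O(n^2\log n)$ in all cases. We leave open whether the factor $g$ can be removed. Both applications given in~\cite{DFL26} improve accordingly.

\begin{theorem}\label{thm:equality}
Let $G$ be as above with $g\ge2$, and let $H$ be a minor of $G$ specified by its deletions and contractions. The equality $\mu_H=\mu_G$ can be tested in $O(gn\log n)$ time.
\end{theorem}

\begin{theorem}\label{thm:evaluation}
Let $G$ be as above with $g\ge2$, and let $c$ be a closed walk of length $\ell$ in its dual. Then $\mu_G(c)$ can be computed in $O(g(n+\ell)\log(n+\ell))$ time, without preprocessing.
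\end{theorem}

The previous bound for Theorem~\ref{thm:equality} was $O(n^3\log n)$. For Theorem~\ref{thm:evaluation}, one had to choose between the $O(n^3\log n)$ preprocessing of~\cite{DFL26} and the $O(gn\ell\log(n\ell))$ query time of Colin de Verdi\`ere and Erickson~\cite{CE10}, whose algorithm also handles weighted graphs.

\subsection{Technical Overview and Organization}

As in~\cite{Sch92,DFL26}, we view the medial graph of $G$ as a system of curves. The task is to smooth crossings, without shortening any homotopy class, until any two lifted curves cross at most once. Section~\ref{sec:prelim} recalls this translation.

Section~\ref{sec:comb} solves the problem in linear time in a disk, and in an annulus whose curves all run in the same direction. Each crossing is treated as a comparator. For wiring diagrams this is the classical Demazure product, used in Tiskin's seaweed algorithm~\cite{Tis}. The way we orient and trace curves in a disk is close to the right-first search of Wagner and Weihe~\cite{WW95}. Tight systems in disks and their relation to the Bruhat order are studied by Cossarini~\cite{Cos20}.

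In Section~\ref{sec:skeleton} we cut a surface along geodesic \emph{seams} into parts that are already tight. Only crossings between arcs that end on a common seam can still belong to a bigon. We collect them in an abstract surface, the \emph{skeleton}, in which parallel arcs are grouped into bands. We show that it suffices to solve the problem on the glued skeleton, and explain how to carry a solution back. The skeleton resembles the cluster and pipe expansions used in~\cite{AFT19,FT20,CM22}. Those works keep the homotopy classes of the curves fixed, whereas here each smoothing reconnects the curves.

The speedup comes from Section~\ref{sec:halving}. If each seam is crossed at most $W$ times, the bands of width more than $W/2$ line up into disjoint paths and cycles. Along these the curves can be oriented consistently, so Section~\ref{sec:comb} applies to all of them at once. The other bands become the new seams, and $W$ has been halved. This is an instance of the usual heavy-path argument.

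Halving requires the seams to be arcs, so a closed surface needs one more step. In Section~\ref{sec:algorithm} we cut $S$ along a curve that is shortest in its homotopy class, tighten the resulting surface with boundary, and then glue the curve back. The torus is finished by repeated squaring. Section~\ref{sec:applications} contains the applications.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Systems of Curves}
Surfaces are compact and oriented. They may have boundary and several components, none of them a sphere. We write $\widetilde\Sigma$ for the universal covering of $\Sigma$, taken componentwise. A \define{system} $\C$ on $\Sigma$ is a finite family of closed curves and of arcs with endpoints on $\partial\Sigma$, in general position. Its crossings divide it into \emph{edges}. The lifts of its curves to $\widetilde\Sigma$ are its \define{strands}. The system is \define{tight} if its strands are injective (in particular, not closed) and pairwise cross at most once.

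\paragraph{Distances}
The length of a path in general position is its number of crossings with the system. For $x,y\in\widetilde\Sigma$, let $d_\C(x,y)$ be the least length of a path from $x$ to $y$. A path in $\widetilde\Sigma$ is \define{geodesic} if all its subpaths are shortest. The least length of a curve freely homotopic to a closed curve $c$ is denoted by $\nu_\C(c)$. On an oriented surface one has~\cite{Sch91,CE10}
\begin{equation}\label{eq:power}
\nu_\C(c^j)=j\,\nu_\C(c)\qquad\text{for all } j\ge1.
\end{equation}
The next fact is standard.

\begin{lemma}\label{lem:distance}
If the strands are injective, a path meeting each strand at most once is geodesic. If $\C$ is tight, the converse holds, so that $d_\C(x,y)$ is the number of strands separating $x$ from $y$.
\end{lemma}
\begin{proof}
An injective strand separates the two ends of any path that meets it once. This gives the first claim. Now let $\C$ be tight and let a shortest path $\pi$ meet a strand $a$ twice. Take two such points that are consecutive on $\pi$. We may assume that the subpath between them is simple, so that it bounds a disk with a segment of $a$. A strand entering this disk through $a$ must leave through $\pi$. Rerouting $\pi$ along the outer side of the segment thus saves at least two crossings, a contradiction.
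\end{proof}

\paragraph{Smoothings}
To smooth a crossing is to replace it by two disjoint arcs, which merges two opposite faces. A \define{smoothing} of $\C$ is a system $\C'$ obtained by smoothing some crossings and discarding some contractible closed curves without crossings. Away from the crossings, $d_{\C'}\le d_\C$. We call $\C'$ \define{faithful} if $d_\C-d_{\C'}$ is bounded and vanishes on pairs of boundary points. A \define{tightening} is a tight faithful smoothing.

Faithfulness is transitive. It is also preserved by gluing: if we cut $\Sigma$ along disjoint simple arcs or non-contractible closed curves and smooth the cut surface faithfully, the result is faithful on $\Sigma$. To see this, split a path at the cuts and replace each portion separately.

Systems are stored as combinatorial maps, together with the boundary and the cuts, and a smoothing is recorded by marking vertices. In an annulus we locate lifted points by counting signed crossings with a fixed arc between the two boundary circles.

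\paragraph{Schrijver's Correspondence}
The medial graph $M$ of $G$ is a system of closed curves with one crossing per edge of $G$. The two ways of smoothing a crossing correspond to deleting and to contracting the edge. We use the following results of Schrijver~\cite{Sch91,Sch92}; see also~\cite[Sections 2 and 3]{DFL26}. First, $\nu_M=2\mu_G$. Second, a system on a closed surface is tight if and only if it consists of primitive curves in minimal position, and smoothing any crossing of such a system changes $\nu$. Third, $G$ is a kernel if and only if $M$ is tight.

\begin{lemma}\label{lem:kernel}
A tightening $\K$ of $M$ yields a minor kernel of $G$ in $O(n)$ time.
\end{lemma}
\begin{proof}
Let $B$ bound $d_M-d_\K$. Unrolling $j$ times a curve that is shortest for $\K$, we get $j\nu_M(c)\le j\nu_\K(c)+B$ from~\eqref{eq:power}. Hence $\nu_\K=\nu_M$.

If some circles were discarded, then, since $M$ is connected, a smoothed crossing lies between one of them and a curve of $\K$. The circle bounds a disk disjoint from $\K$. Smoothing this crossing the other way absorbs the circle and changes $\K$ only by an isotopy. A graph search absorbs all circles in this manner.

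The edges to be contracted now form a forest. Indeed, a cycle among them would avoid $\K$, so it would be contractible because $\nu_\K=\nu_M$. It would then enclose a curve of $\K$, contradicting tightness. Thus $\K$ is the medial graph of a minor of $G$, which is a kernel with spectrum $\mu_G$.
\end{proof}

\paragraph{Wiring Diagrams}
A \define{diagram} of width $k$ consists of $k$ wires running monotonically from the left side to the right side of $[0,1]\times[0,1]$ or of $[0,1]\times\R/\Z$. It is encoded by a word whose letters are its crossings, each a transposition of adjacent positions. The product of the letters is a permutation. In the annular case it is an affine permutation, a bijection $\sigma$ of $\Z$ with $\sigma(i+k)=\sigma(i)+k$. The diagram is tight exactly when the word is reduced, that is, shortest for its product~\cite[Sections 1.5 and 8.3]{BB05}. Deleting a letter amounts to smoothing the crossing in accordance with the direction of the wires. A \define{subdiagram} of a union of diagrams is obtained by deleting letters.

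\begin{lemma}\label{lem:subword}
Let $w$ and $w'$ be reduced words with the same product, and let $v$ be a reduced subword of $w$. A reduced subword of $w'$ with the same product as $v$ can be found in linear time.
\end{lemma}
\begin{proof}
By the subword property~\cite[Theorem 2.2.2]{BB05}, the product $\sigma$ of $v$ is below that of $w'$ in the Bruhat order. Read $w'$ from left to right. Keep a letter $s$, and replace $\sigma$ by $s\sigma$, exactly when $s\sigma$ is shorter than $\sigma$. This takes one comparison. By the lifting property~\cite[Proposition 2.2.7]{BB05}, $\sigma$ stays below the product of the unread letters, so it ends as the identity.
\end{proof}

\section{Combing in Disks and Annuli}\label{sec:comb}

This section establishes the following result.

\begin{theorem}\label{thm:disk}
A tightening of a system in a disk can be computed in linear time.
\end{theorem}

We first treat systems whose curves share a direction, and then reduce the general case to this one.

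\subsection{The Monotone Case}

A system in a rectangle or in the annulus $\R/\Z\times[0,1]$ is \define{monotone} if its curves are transverse to the vertical segments and its endpoints lie on the top and bottom sides. We orient its curves from left to right.

\begin{lemma}[Combing]\label{lem:comb}
For a monotone system or a diagram, a tightening that respects the orientation and discards nothing can be computed in linear time.
\end{lemma}
\begin{proof}
Let $\C$ be monotone. In the universal covering, call the initial endpoints of strands \emph{entries}. We order them increasingly as follows: the bottom entries from right to left, then an extra symbol $*$, then the top entries from left to right. In a smoothing that respects the orientation, label each edge with the entry of its strand, or with $*$ if there is none. We build a smoothing $\K$ with the following property.
\begin{itemize}
\item[(C)] At every lifted crossing of $\C$, the label of the lower outgoing edge is at least that of the upper one. If they are equal, the crossing is smoothed.
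\end{itemize}

In the annular case, cut along a vertical segment. Put the top entries in a first-in first-out queue, from right to left. Repeatedly remove the first item and trace a curve from it to the right, leaving each crossing by its lower edge unless that edge is already used. If the curve reaches the cut, append its continuation to the queue. When the queue is empty, do the same with the bottom entries, now preferring upper edges. Finally smooth the unvisited crossings. The unused edges form closed curves.

Each edge is traced at most once, so the time is linear. In a fixed lift of the cut annulus, the $j$th pass of an arc belongs to a strand that entered $j-1$ periods to the left. The top strands are therefore traced by decreasing labels, and then the bottom strands by increasing labels. This gives (C).

By (C), at each remaining crossing the strand with the larger label goes down. Two monotone strands that cross twice do so in both directions, so $\K$ is tight.

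For faithfulness, let $x$ and $y$ be boundary points with $x$ to the left of $y$. By symmetry assume that $x$ is on the top side. Color a strand of $\K$ red if it starts on the top side to the right of $x$, and blue otherwise. Red labels exceed blue ones. Walk leftwards from $y$ inside the current face of $\widetilde\C$ until it closes. There are three cases.
\begin{itemize}
\item It closes at a crossing. If its lower edge is red, cross that edge downwards. Otherwise its upper edge is blue by (C), and we cross it upwards.
\item It closes at a top entry. Its lower edge is red, and we cross it downwards.
\item It closes at a bottom entry. Its upper edge is blue, and we cross it upwards.
\end{itemize}
Continue until the vertical segment through $x$. All strands there are blue, and we go up to $x$. This path has the same length for $\C$ and $\K$. It crosses each strand of $\K$ in one direction only, hence at most once. Lemma~\ref{lem:distance} gives $d_\C(x,y)\le d_\K(x,y)$.

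For a diagram, label the wires by their initial heights and enforce (C) letter by letter. If $x$ is on the left side and $y$ on the right side, color red the wires starting above $x$ and use the same walk, ending along the left side. If $x$ and $y$ are on the same side, that side is geodesic in both systems.
\end{proof}

\subsection{The General Case}

\begin{proof}[Proof of Theorem~\ref{thm:disk}]
Fix a boundary point $o$ and compute the \emph{height} $h=d(o,\cdot)$ of all faces by breadth-first search. By parity, adjacent faces differ in height by exactly one. Orient each edge with the higher face on its left. The heights around a crossing are either $(i,i+1,i,i+1)$, in which case we call it a \emph{saddle}, or $(i,i+1,i+2,i+1)$. In both cases, to \emph{level} the crossing is to smooth it by merging the two faces of height $i+1$. This preserves $h$ and respects the orientation. Leveling every crossing would produce disjoint simple curves, the \emph{level curves}.

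We level all saddles and all crossings that lie on a closed level curve, and we discard the closed level curves. This takes linear time. We show that the result is faithful and monotone, so that Lemma~\ref{lem:comb} finishes the proof.

Two observations will be used. First, merging a set of faces preserves boundary distances if there is a point $q$ with $d(b,y)\ge d(q,y)$ for every face $b$ of the set and every boundary point $y$. Indeed, a shortest path visits the merged face at most once, and going through $q$ instead is no longer. Second, suppose that two shortest paths from $o$ to $q$ form a closed curve with odd winding number around $z$. Then
\begin{equation}\label{eq:enclose}
d(z,y)\ge d(q,y)+h(z)-h(q)\qquad\text{for every boundary point } y.
\end{equation}
Indeed, a shortest path from $z$ to $y$ meets one of the two paths at a point $p$, and $d(z,p)\ge h(z)-h(p)=h(z)-h(q)+d(q,p)$.

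We level the saddles one at a time. Let $b,b'$ be points in the two high corners of a saddle, and draw shortest paths from $o$ to its two low corners. Joined through the crossing, these paths form a closed curve with odd winding number around one of $b,b'$, say $b'$. Extending both paths to $b$ instead, we get $d(b',y)\ge d(b,y)$ from~\eqref{eq:enclose}. The first observation applies with $q=b$.

Next take an innermost closed level curve. The faces adjacent to it from outside have a common height $j$, and those adjacent from inside have height $j+1$, since $o$ is outside. No inside face has a higher neighbor. As no saddle remains, the inside is a single face $f$, which is the highest face at each of its corners. If $f$ has no corner, we just discard the curve. Otherwise, a loop running just outside $f$ visits faces of heights $j$ and $j-1$ alternately. Join $o$ to each of these visits by a shortest path. Modulo $2$, the loop becomes a sum of closed curves avoiding $f$, each made of two shortest paths from $o$ to a point of height $j$. One of them, ending at $q$ say, winds an odd number of times around $f$. By~\eqref{eq:enclose} we have $d(f,y)\ge d(q,y)+1$, so every neighbor $b$ of $f$ satisfies $d(b,y)\ge d(q,y)$. We may thus level all corners of $f$, discard its boundary, and repeat.

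The remaining level curves are chords. The regions they bound form a tree rooted at the region of $o$, in which depth equals height. Each chord therefore has $o$ on its right, and each crossing is a contact between a chord and one of its children. By planarity, the contacts of a chord with different children do not interleave, and they appear in the same order on the chord and on the child. We can thus draw the chords in a rectangle, parents first, as curves running from left to right with both ends on the top side, each child lying above its parent and touching it at the prescribed points. This drawing is monotone. It need not be computed, since combing only uses the oriented map and the order of the entries.
\end{proof}

\section{Pieces and their Skeletons}\label{sec:skeleton}

A \define{piece} is a surface $P$, each component of which has boundary, with a tight system and a set of \define{ports}. The ports are disjoint closed intervals or whole circles of $\partial P$ that together contain all endpoints. We require that no strand have both ends on the same lifted port, and that no disk or annulus component have its whole boundary made of ports. By the last condition, no nontrivial deck transformation preserves a pair of distinct lifted ports. The strands joining such a pair form a finite set, called a \define{bundle}.

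Let $A$ be a lifted port. Seen from $A$, the rest of the boundary of its component is linearly ordered from left to right. Two strands issued from $A$ cross if and only if their near ends and their far ends come in opposite orders. Sort these strands by the port containing their far end, breaking ties by the near end. The \define{box} of $A$ is a reduced diagram performing this sort. Its outer side is $A$, and each bundle occupies an interval of its inner side. For each bundle, we join its intervals in its two boxes by a \define{band}, matching left with left. The band carries a reduced diagram that connects the two ends of each strand of the bundle.

We make these choices equivariantly. The quotient by the deck transformations is an oriented surface with a system, the \define{skeleton} $\Sk(P)$. The box of a circular port is an annular diagram. Two strands of the same bundle can cross only in their band. Two strands with exactly one common lifted port can cross only in its box. Hence $\Sk(P)$ is tight, and its letters correspond to distinct crossings of $P$.

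If $P$ consists of disks and annuli, then $\Sk(P)$ is computed in linear time. After tracing each arc once, we can compare far ends in constant time. We then sort by swapping adjacent wires that are out of order, and each swap accounts for a crossing.

A subdiagram $\D$ of $\Sk(P)$ pairs up the endpoints in $\widetilde P$, with the same number of pairs between any two lifted ports as before. If $\D$ is tight, a \define{realization} of $\D$ is a tight smoothing of the system of $P$ that induces the same pairing as $\D$, and whose closed curves are the original ones up to homotopy. For instance, the system of $P$ realizes $\Sk(P)$. Comparing the orders of near and far ends gives the following property.
\begin{itemize}
\item[(R)] Two strands issued from a common lifted port cross in a realization of $\D$ if and only if they cross in $\D$.
\end{itemize}

\subsection{Gluing a Skeleton}

Let $\C$ be a system on $\Sigma$. Suppose that cutting $\Sigma$ along disjoint simple arcs or non-contractible closed curves, the \define{seams}, gives a piece $P$ whose ports are the sides of the seams and some \define{outer ports} in $\partial\Sigma$. The lifted seams divide $\widetilde\Sigma$ into \emph{tiles}, which are arranged in a tree in each component. In $\Sk(P)$, glue the two boxes of each seam along their outer sides into one diagram, called a \define{switch}. The resulting union of switches, bands and outer boxes is the \define{network}.

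\begin{proposition}\label{prop:network}
Let $\D$ be a subdiagram of the network whose restriction to $\Sk(P)$ is tight. Let $\K$ be a realization of this restriction, viewed as a smoothing of $\C$.
\begin{enumerate}
\item[(a)] $\K$ is tight on $\Sigma$ if and only if $\D$ is tight on the network.
\item[(b)] If $\D$ is a faithful smoothing of the network, then $\K$ is a faithful smoothing of $\C$.
\end{enumerate}
\end{proposition}
\begin{proof}
The strands of $\C$ and $\K$ never backtrack in the tree of tiles. They are thus injective and meet each lifted seam at most once, so lifted seams are geodesic by Lemma~\ref{lem:distance}. The universal covering of the network is a forest of boxes and bands. For the same reason, its strands are injective, and its seams and the ends of its bands are geodesic, in every subdiagram.

(a) In either system, two strands that cross twice must pass through a common lifted seam. Start from two points of a lifted seam and follow the two strands through them in either direction, simultaneously in $\K$ and in $\D$. They leave a tile by the same port exactly when they take the same band. By (R), the two pairs cross in the same tiles, up to and including the tile where the strands part. Afterwards the strands cannot meet. So the two pairs have equally many crossings.

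(b) Let $A\ne B$ be ports of a tile, and let $H$ be the union of their boxes and of the band between them. If no strand joins $A$ to $B$, use an empty band, attached to each box at the place where the other port falls in the left-to-right order. The strands of $H$ correspond to the strands of the tile with an end on $A$ or $B$. For $x\in A$ and $y\in B$, such a strand separates $x$ from $y$ in $H$ if and only if it does so in the tile. This is clear if it joins $A$ to $B$. If it joins, say, $A$ to a third port, both conditions depend only on whether it starts to the left of $x$ and whether that port is to the left of $B$. By Lemma~\ref{lem:distance},
\begin{equation}\label{eq:tile}
d_{\mathrm{tile}}(x,y)=c_{AB}+d_H(x,y),
\end{equation}
where $c_{AB}$ counts the other strands separating $A$ from $B$. This holds for $\C$ with the full network and for $\K$ with $\D$. The constant $c_{AB}$ is the same in both cases, since it depends only on the sizes of the bundles and the homotopy classes of the closed curves of $P$.

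Now let $x$ and $y$ lie on lifted seams or on $\partial\widetilde\Sigma$. Adding empty outer ports if needed, we may assume that they lie on ports. If they lie on the same one, their distance is measured along it in both systems. Otherwise, as seams are geodesic, some shortest path traverses only the tiles between them, once each. By~\eqref{eq:tile}, their distance is a sum of constants $c_{AB}$ plus their distance in the chain formed by the successive surfaces $H$.

Cut this chain at its empty bands. Each part embeds isometrically in the universal covering of the network, where the cuts are boundary points. If $\D$ is faithful, only the first and the last part can become shorter. They do so by a bounded amount, and not at all if $x,y\in\partial\widetilde\Sigma$. Every point is at bounded distance from a seam or from the boundary, so (b) follows.
\end{proof}

\subsection{Realizing a Subdiagram}

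A subdiagram cannot in general be realized by smoothing the crossings that correspond to its deleted letters, because the skeleton lists the crossings in a different order. We use Lemma~\ref{lem:subword} instead, treating the ports in groups. For a set $\A$ of ports, let $P[\A]$ be the piece in which every port outside $\A$ is replaced by \emph{trivial ports}, each containing a single endpoint.

\begin{lemma}\label{lem:groups}
Let $\A_1,\dots,\A_r$ partition the ports of $P$. Realizing a tight subdiagram $\D$ of $\Sk(P)$ reduces to $r$ successive realizations, the $i$th one in $P[\A_i]$ with the system obtained so far. After linear preprocessing, the $i$th instance is set up in time linear in the number of edges of the arcs ending on $\A_i$.
\end{lemma}
\begin{proof}
Let $\D_i$ be obtained by performing the deletions of $\D$ only in the boxes of $\A_1\cup\dots\cup\A_i$ and in the bands attached to at least one of them. We check that $\D_i$ is tight. Two strands that share no band share at most one box, and all boxes are reduced. Two strands that share a band do not cross in an untouched box. If both of their boxes are untouched, they cross only in the band, which is reduced. Otherwise, their crossings are among those of the two strands of $\D$ that use the same wires of the band.

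Suppose that the current system realizes $\D_{i-1}$. Apart from diagrams of width one, the skeleton of $P[\A_i]$ is obtained as follows. Keep the boxes of $\A_i$ and the bands between them, which are all untouched so far. For each other band leaving one of these boxes, append to the box a reduced word that sorts the wires of the band by their far ends in $\D_{i-1}$. If the band leads to $\A_j$ with $j>i$, take the word of the band itself. If $j<i$, find the word by insertion sort, using the permutations of the boxes and bands of $\D$, which we tabulate in advance.

All letters deleted between $\D_{i-1}$ and $\D_i$ appear in this skeleton. Deleting them gives a subdiagram with the pairing of $\D_i$, in which two strands cross no more often than in $\D_i$. Its realization therefore realizes $\D_i$.
\end{proof}

\begin{lemma}\label{lem:inplace}
Let $P$ consist of disks and annuli, and assume that no arc has both ends on $\A$. Every tight subdiagram of $\Sk(P[\A])$ can be realized in time linear in the number of edges of the arcs ending on $\A$. The smoothings respect the orientation of these arcs away from $\A$.
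\end{lemma}
\begin{proof}
Let $A$ be a lift of a port in $\A$, and let $F$ be the family of strands issued from $A$. By assumption, the families of different lifted ports have no edge in common.

We claim that $F$, with all other strands ignored, is a diagram. If $F$ has a crossing, choose $a,b\in F$ such that the first crossing of $a$ is with $b$, and such that their near ends are as close as possible. Consider the triangle bounded by $A$, $a$ and $b$. A third strand meeting it must start between $a$ and $b$, since otherwise it would cross $b$ twice. A strand starting there would have its first crossing in the triangle and give a closer pair. So the triangle is empty. We record a letter, push $A$ past the triangle and its translates under the stabilizer of $A$, and repeat. This proves the claim. The word is found in linear time by repeatedly taking a crossing that is the first remaining one on both of its strands.

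This word is reduced and sorts $F$ by far ends, as does the box of $A$ in $\Sk(P[\A])$. Lemma~\ref{lem:subword} gives a reduced subword with the prescribed permutation, and we smooth the crossings that it omits. Doing so equivariantly for all lifted ports produces the prescribed pairing and leaves the closed curves unchanged.

Tightness concerns two strands at a time, so it suffices to check that modifying a single family $F$ preserves it. The new strands are the wires of a reduced diagram. A strand $z\notin F$ is crossed by $F$ only from the side containing $A$ to the other side. The new strands follow the edges of $F$ forwards, so each of them crosses $z$ at most once.
\end{proof}

A piece is \define{directed} if it consists of disks and annuli, its ports are intervals, and its curves are oriented so that each port contains only initial or only terminal endpoints.

\begin{corollary}\label{cor:realize}
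Let $P$ be a piece with $m$ crossings and $e$ endpoints. A tight subdiagram of $\Sk(P)$ can be realized
\begin{enumerate}
\item[(a)] in $O(m+e)$ time, respecting the orientation, if $P$ is directed;
\item[(b)] in $O(pm+e)$ time if $P$ consists of disks and has at most $p\ge1$ nontrivial ports.
\end{enumerate}
\end{corollary}
\begin{proof}
Combine Lemmas~\ref{lem:groups} and~\ref{lem:inplace}. In (a) use two groups, the initial and the terminal ports. In (b) use one group per nontrivial port, after which no letter remains to be deleted.
\end{proof}

\section{Halving the Seams}\label{sec:halving}

We come to the main step of the algorithm. The \emph{size} of a system with seams is its total number of crossings, endpoints and intersections with the seams.

\begin{theorem}\label{thm:halving}
Let $\C$ be a system of size $s$ on a surface $\Sigma$ that is cut into a piece $P$ by seams which are all arcs. Given $\Sk(P)$, each of the following tasks reduces in $O(s\log s)$ time to a single realization in $P$, whose result is the output.
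\begin{enumerate}
\item[(i)] Compute a tightening of $\C$.
\item[(ii)] If $\Sigma$ with its outer ports is itself a piece and $\Sk(\Sigma)$ is given, realize a given tight subdiagram of $\Sk(\Sigma)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $W$ be the largest number of intersections of $\C$ with one seam. If $W=0$, then $\C$ is tight, and in (ii) the two skeletons coincide up to empty boxes. Assume $W\ge1$.

Build the network and remove its outer boxes. Call the remainder the \emph{core} $\Sigma'$. Its outer ports are the band ends that were attached to outer boxes. A band with both ends on switches is \emph{heavy} if its width exceeds $W/2$, and \emph{light} otherwise. Put one new seam across each light band, and let $P'$ be the core cut along these seams.

A switch has width at most $W$, so each of its two sides carries at most one end of a heavy band. A component of $P'$ is thus either a single band, or a path or a cycle of switches joined by heavy bands, with other bands dangling from it. Lay out the path or cycle from left to right. A cycle closes up into an annulus, because the network is oriented. Bend each dangling band to the top or to the bottom, according to whether it is attached above or below the heavy band on its side of the switch, and to the top if there is none. This shows that $P'$ is monotone, and that each of its ports contains only initial or only terminal endpoints.

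\medskip\noindent\emph{Task (i).}
Comb $P'$ with Lemma~\ref{lem:comb}. This smooths the core faithfully and makes $P'$ a directed piece. Compute $\Sk(P')$ and apply (i) recursively to the core, using Corollary~\ref{cor:realize}(a) for the realization in $P'$. All these smoothings respect the orientation, so they delete letters.

Putting the outer boxes back gives a faithful subdiagram $\D$ of the network. Two strands that cross in an outer box leave it by different bands and never meet again. Hence $\D$ is tight. By Proposition~\ref{prop:network}, realizing it in $P$ gives a tightening of $\C$.

\medskip\noindent\emph{Task (ii).}
Here the network is tight by Proposition~\ref{prop:network}(a). So $\Sigma'$ is a piece, and $P'$ is a directed piece without any combing.

Consider the strands issued from a lifted outer port of $\Sigma$. Two of them have the same far port exactly when they follow the same sequence of bands in the network. Otherwise, their far ports compare as the first two bands at which the sequences differ. The same is true in $\Sigma'$. Sorting by far port thus amounts to sorting by first band, which the outer box does, and then sorting within each band, which the boxes of $\Sk(\Sigma')$ do. These two stages cross different pairs of wires. Consequently, up to the choice of reduced words, $\Sk(\Sigma)$ is $\Sk(\Sigma')$ extended by the outer boxes.

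We can therefore read the permutations of $\Sk(\Sigma')$ from $\Sk(\Sigma)$, obtain its words by insertion sort, and transfer the given subdiagram to the new words by Lemma~\ref{lem:subword}. It stays tight, since the pairs of wires that cross in a reduced diagram depend only on its permutation. Realize its restriction to $\Sk(\Sigma')$ by applying (ii) recursively, again with Corollary~\ref{cor:realize}(a). Then put back the outer boxes with the prescribed letters deleted.

We obtain a subdiagram $\D$ of the network with the prescribed pairing. Two strands that cross in an outer box either leave it by different bands, or enter the core through the same port. In the latter case, by (R), they cross exactly as often as in the given subdiagram. Hence $\D$ is tight, and so is its realization on $\Sigma$, by Proposition~\ref{prop:network}(a). The closed curves of the core keep their homotopy classes, hence their cyclic sequences of bands. So the closed curves on $\Sigma$ keep their homotopy classes too, and we have the required realization.

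\medskip\noindent\emph{Running time.}
Outside the recursive call the work is $O(s)$. The size does not increase. Indeed, the core has no more crossings than $\C$ and equally many endpoints. Each point on a new seam comes from a distinct arc of $P$ with both ends on old seams, and there are no more such arcs than points on old seams. Each new seam is crossed at most $W/2$ times, so the recursion has depth $O(\log s)$.
\end{proof}

\section{Minor Kernel Algorithm}\label{sec:algorithm}

By Lemma~\ref{lem:kernel}, Theorem~\ref{thm:main} follows from the next statement.

\begin{theorem}\label{thm:closed}
Let $M$ be the medial graph of an $n$-edge graph cellularly embedded in a closed oriented surface $S$ of genus $g\ge1$. A tightening of $M$ can be computed in $O(gn\log n)$ time.
\end{theorem}

\subsection{Cutting along a Shortest Curve}

Cabello, DeVos, Erickson and Mohar~\cite{CDEM10} compute in $O(n\log n)$ time a simple non-separating closed curve $\gamma$, of length $O(n)$, that is shortest in its free homotopy class. By~\eqref{eq:power} its lifts are geodesic. Let $S'$ be $S$ cut along $\gamma$, with boundary circles $\gamma^-$ and $\gamma^+$. Our seams in $S'$ are the greedy loops of Erickson and Whittlesey~\cite{EW05}.

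\begin{lemma}\label{lem:seams}
For any smoothing of $M$ in $S'$, one can compute in $O(gn+n\log n)$ time disjoint simple arcs $\alpha_1,\dots,\alpha_{2g-1},\delta$ with geodesic lifts, each meeting $M$ in $O(n)$ points, with the following properties. The $\alpha_i$ have their ends on $\gamma^-$, and cut $S'$ into a disk and an annulus bounded on one side by $\gamma^+$. The arc $\delta$ cuts this annulus into a disk.
\end{lemma}
\begin{proof}
To keep a cellular map, join the two arcs at each smoothed crossing by an edge. These edges and those of discarded curves cost nothing to cross. Compute a shortest-path tree $T$ in the dual graph, rooted at a point $o\in\gamma^-$. Each interior edge $e$ not crossed by $T$ defines a loop $\sigma(e)$, which is a shortest loop at $o$ crossing $e$.

With $\partial S'$ collapsed to a vertex, these edges form a connected graph. Take a maximum spanning tree of it for the weights $|\sigma(e)|$. By Euler's formula $2g-1$ edges are left over. The complement of $T$ and of their dual edges consists of two collars, of $\gamma^-$ and of $\gamma^+$, the first being cut open at $o$. Let the $\alpha_i$ be the loops of the leftover edges and let $\delta$ be a path of $T$ from $o$ to $\gamma^+$, all perturbed to be disjoint. They cut $S'$ as stated, and $\delta$ is a shortest path.

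A leftover edge $e$ closes a cycle with the spanning tree, all of whose edges $e'$ satisfy $|\sigma(e')|\ge|\sigma(e)|$. The loop $\sigma(e)$ crosses this cycle once. Every homotopic loop must also cross it, and thus has length at least $|\sigma(e)|$.
\end{proof}

\begin{proposition}\label{prop:cut}
A tightening of $M$ in $S'$ can be computed in $O(gn\log n)$ time. None of its strands has both ends on the same boundary line of $\widetilde{S'}$.
\end{proposition}
\begin{proof}
Cut $S'$ along all the arcs of Lemma~\ref{lem:seams} and tighten the two disks by Theorem~\ref{thm:disk}. The sides of the seams remain geodesic, so by Lemma~\ref{lem:distance} no arc has both ends on one of them. With trivial outer ports we obtain a piece of size $O(gn)$ with at most $4g$ nontrivial ports. Apply Theorem~\ref{thm:halving}(i) and Corollary~\ref{cor:realize}(b). The boundary lines also remain geodesic, which gives the last claim.
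\end{proof}

Let $\C$ be the resulting system. On $S$ it is a faithful smoothing of $M$, so it remains to tighten $\C$ on $S$.

\subsection{The Case $g\ge2$}

Here $S'$ is not an annulus, so it is a piece with the two ports $\gamma^-$ and $\gamma^+$.

\begin{proposition}\label{prop:circular}
The skeleton of this piece can be computed in $O(gn\log n)$ time. Any tight subdiagram of it can be realized within the same bound.
\end{proposition}
\begin{proof}
We compute the box of $\gamma^+$. The other box is symmetric, and the bands are then obtained by insertion sort. Cut along the arcs $\alpha_i$, omitting the one that is parallel to $\gamma^-$ if there is one. The tiles cover disks or annuli, and no lifted seam has both ends on the same boundary line. Hence a tile touches a given boundary line along at most one interval.

Describe the far port of a strand by the seams it crosses until the first tile touching that port, followed by the interval of the port in that tile. This description is obtained from the full sequence of seams by removing the final ones that have an end on the port. Encode each term by its position on the boundary of its tile, relative to the previous term if there is one. Far ports then compare lexicographically, and a deck transformation preserving the near port changes only the first term. The descriptions have total length $O(gn)$. After sorting them once without their first terms, in $O(gn\log n)$ time, we can compare far ports in constant time and build the box by adjacent swaps.

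For the realization, Lemma~\ref{lem:groups} leaves one instance in $S'[\{\gamma^+\}]$ and a symmetric one in $S'[\{\gamma^-\}]$. For the first, compute the arcs of Lemma~\ref{lem:seams} for the current system, with their ends outside the trivial ports. The $\alpha_i$ avoid the port $\gamma^+$. By Lemma~\ref{lem:distance} they cut $S'$ into a piece, made of a disk and an annulus $N$. By Theorem~\ref{thm:halving}(ii) it suffices to perform a realization in each of these two components.

Corollary~\ref{cor:realize}(b) handles the disk. In $N$ we apply Lemma~\ref{lem:groups} again, first to the interval ports and then to $\gamma^+$. In the first step $\gamma^+$ is replaced by trivial ports, so we can use $\delta$ as a seam. It cuts $N$ into a disk, and we conclude with Theorem~\ref{thm:halving}(ii) and Corollary~\ref{cor:realize}(b). In the second step Lemma~\ref{lem:inplace} applies: $\gamma^+$ has a single lift in $\widetilde N$, so no arc of $N$ has both ends on it.

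We made a constant number of calls, each on an instance of size $O(gn)$ with at most $n$ crossings and $O(g)$ nontrivial ports.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed} for $g\ge2$]
Regard $\gamma$ as the only seam of $S$, with piece $S'$, and build the network by Proposition~\ref{prop:circular}. It has size $O(n)$ and consists of one annular switch with bands attached. Cutting across every band leaves an annular diagram, which becomes a directed piece after combing. Theorem~\ref{thm:halving}(i) and Corollary~\ref{cor:realize}(a) then give, in $O(n\log n)$ time, a subdiagram that is a tightening of the network. Realize it in $S'$ by Proposition~\ref{prop:circular}. By Proposition~\ref{prop:network}, the result is a tightening of $\C$, hence of $M$.
\end{proof}

\subsection{The Torus Case}

Combing the concatenation of two diagrams computes the Demazure product $\star$ of their permutations, which is associative. Gaevoy, Zolotov and Tiskin~\cite{GZT25} compute the Demazure (or \emph{sticky}) product of two affine permutations of period $k$ in $O(k\log k)$ time, and use repeated squaring to compare periodic strings. We use it in the same way.

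\begin{proof}[Proof of Theorem~\ref{thm:closed} for $g=1$]
Take for $\gamma$ a shortest non-contractible curve. It is simple and non-separating, can be found in $O(n\log n)$ time~\cite{Kut06}, and has length $k=O(\sqrt n)$ by the discrete systolic inequality~\cite{Hut88,CHM15}.

After Proposition~\ref{prop:cut}, all arcs of the annulus $S'$ join $\gamma^-$ to $\gamma^+$. The lifts of its closed curves separate the two boundary lines. They are pairwise disjoint, as any crossing would repeat periodically. View $S'$ as a piece with the port $\gamma^-$ and trivial ports on $\gamma^+$, and let $w$ be the word of the box of $\gamma^-$. It has at most $n$ letters. Gluing $\gamma$ back identifies the two sides of this diagram by a rotation. For a subword $v$, we write $v^j$ for $j$ copies of $v$ glued in this way, and $v^\infty$ for the bi-infinite repetition.

Lemma~\ref{lem:inplace} realizes any reduced subword $v$. By Lemma~\ref{lem:distance}, distances between the two boundary lines are then those of $v$, plus the number of lifts of closed curves. Each of these lifts is crossed exactly once by every strand that meets the lifts of $\gamma$. It thus suffices to find $v$ such that $v^\infty$ is tight and its distances differ from those of $w^\infty$ by a bounded amount.

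Let $v_t$ be the subword kept in the last copy when $w^t$ is combed. A letter $s$ is dropped exactly when $x\star s=x$, where $x$ is the Demazure product of the preceding letters. In that case $(z\star x)\star s=z\star x$ for every $z$. Hence $v_{t+1}$ is a subword of $v_t$. Combing $w^{t+j}$ gives $v_1\cdots v_{t+j}$, a subword of $w^tv_t^j$, so the latter is a faithful smoothing of $w^{t+j}$. Distances in $v_t^j$ and $w^j$ therefore differ by an amount that is bounded independently of $j$. So every $v_t$ satisfies the condition on distances.

We claim that if $v^\infty$ is not tight, then $v^B$ is not reduced, for a fixed $B=O(nk^4)$. The positions of two strands modulo $k$ recur after some number $p\le k^2$ of copies. The difference of their positions changes by the same integer $D$ over each such period, and varies by at most $2np$ within one. If $D=0$, each of their crossings repeats one period later. Otherwise all their crossings lie within $O(np)$ consecutive periods. This proves the claim.

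Since $v_1v_2\cdots$ is reduced, $v_t$ cannot stay constant for $B$ consecutive indices unless $v_t^\infty$ is tight. So $v_t^\infty$ is tight for some $t\le T=(n+1)B$. From then on $v_t$ is constant, because smoothing a crossing of a tight system on the torus changes $\nu$. We may thus take $v=v_T$. The Demazure product of $w^{T-1}$ is obtained by repeated squaring, with $O(\log n)$ products of affine permutations whose entries have $O(\log n)$ bits. The rotations only shift indices. Combing one more copy of $w$ from the resulting labels gives $v_T$. The total time is $O(n\log n)$.
\end{proof}

\section{Applications}\label{sec:applications}

We follow the reductions of~\cite[Section 8]{DFL26}. Note that the curves of any smoothing of $M$ are edge-disjoint closed walks in $M$, so their total length is at most $2n$.

\subsection{Comparing Spectra}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
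If no component of $H$ is cellularly embedded in $S$, some non-contractible curve avoids $H$, and $\mu_H\ne\mu_G$. Euler's formula detects this case. Otherwise the other components lie in disks and can be deleted without changing $\mu_H$. Tighten the medial graphs of $G$ and $H$ by Theorem~\ref{thm:closed}. Two tight systems have the same function $\nu$ if and only if their curves are freely homotopic up to order and orientation~\cite[Proposition 7]{Sch92}. For closed walks of total length $O(n)$ in $M$, this can be tested in $O(n\log g)$ time~\cite[Section 8.1]{DFL26}.
\end{proof}

\subsection{Evaluating the Spectrum}

\begin{proof}[Proof of Theorem~\ref{thm:evaluation}]
Compute a tightening $\K$ of $M$. Since $\K$ is tight, $\nu_\K(c)$ is the sum of the geometric intersection numbers of $c$ with the curves of $\K$~\cite{Sch91}. Let $i(\cdot)$ denote the least number of crossings of a family of curves under homotopy. Then
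\[
2\mu_G(c)=\nu_\K(c)=i(\K\cup\{c\})-i(\K)-i(\{c\}).
\]
All these curves are closed walks of total length $O(n+\ell)$ in the overlay of $M$ and the dual of $G$, which has size $O(n)$. For walks of total length $L$ in a cellularly embedded graph of size $m$, Dubois~\cite{Dub24} computes $i(\cdot)$ in $O(m+g^2+gL\log(gL))$ time. As $g\le n$, the bound follows.
\end{proof}

\end{document}
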